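# Instability of unstaggered ring modes around the core of a 'holey' fiber at every propagation constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider an infinite hexagonal array of Kerr waveguides with one guide removed. Positive sixfold-symmetric modes of finite power are shown to exist exactly when the propagation constant lies above the linear band. We prove that every such mode has a real unstable eigenvalue and is orbitally unstable. This establishes a numerical observation of Bennet and Molina, extends it from one branch to all modes of this type, and carries it down to the band edge. The proof needs no small parameter and no computed profile.

## I. Introduction

A photonic crystal fiber whose holes are filled with a nonlinear liquid can be modeled as a hexagonal waveguide array with a vacancy at the core. Bennet and Molina [1] computed several surface modes of this structure on a finite array. They found the unstaggered ring around the core to be unstable along the whole computed branch.

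Analytical results on such multisite modes come from expansions about the decoupled limit. This theory was developed in Ref. [2] and applied to hexagonal contours by Law *et al.* [3], who found the in-phase hexagon unstable at weak coupling and continued it numerically. Drift away from a defect has been studied numerically for continuous lattices with a vacancy [4], and instability has been proved for a repulsive point defect on the line [5]. To our knowledge, no result covers the discrete ring at arbitrary coupling.

Weak coupling does not settle the question. Positive lattice modes can regain stability in narrow windows, as recent computations on the Lieb lattice show [6]. Moreover, near the band edge a mode is much wider than the core, and the effect of a single vacancy becomes logarithmically small.

Here we prove instability for all propagation constants and all positive symmetric profiles. A dipolar perturbation handles large amplitudes. For the remaining modes we use lattice translations of the profile, corrected by a discrete harmonic function so that they vanish at the core. Testing with derivatives of a solution is classical in continuous problems [7]. Our main step is a lattice version with an explicit remainder, Eq. (24).

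Section II states the result and treats existence and large amplitudes. Section III develops a radial description of the modes, Section IV proves the drift instability, and Section V concludes.

## II. Discrete model

We label the guides by complex numbers $n\in\Lambda=\mathbb Z+\omega\mathbb Z$, where $\omega=\exp(i\pi/3)$. In sums, $e$ runs over the six powers of $\omega$. The amplitudes obey

$$i\frac{dU_n}{dz}+V\sum_eU_{n+e}+\gamma|U_n|^2U_n=0\quad(n\ne0),\qquad U_0=0, \tag{1}$$

with $V,\gamma>0$. A *ring mode* is a solution $U_n=u_n\exp(i\beta z)$ with $u_n>0$ for $n\neq0$, $u_{\omega n}=u_n$, and $\sum u_n^2<\infty$. Nothing else is assumed about its shape.

**Theorem.** *Ring modes exist if and only if $\beta>6V$. The linearization of Eq. (1) about any ring mode has a real positive eigenvalue, and the mode is orbitally unstable in $\ell^2$.*

We scale to $V=\gamma=1$ and put $\mu=\beta-6$ and $\Delta f_n=\sum_e(f_{n+e}-f_n)$. On all of $\Lambda$,

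$$(\mu-\Delta)u=u^3-q\mathbf 1_0,\qquad q=6u_1, \tag{2}$$

where $\mathbf 1_0$ is the indicator of the core. With $\delta f$ the difference of $f$ along a bond, we write

$$D(f,g)=\sum_{\rm bonds}\delta f\,\delta g,\qquad \Gamma f_n=\tfrac12\sum_e(f_{n+e}-f_n)^2,\qquad D(f)=D(f,f)=\sum\Gamma f .$$

Let $r=|n|$, and let $d$ be the graph distance from the core, so that $r\le d\le2r/\sqrt3$. The six rotations of a shortest path from the core share no bond. Hence a rotation-invariant $f$ satisfies

$$(f_n-f_0)^2\le \tfrac d6D(f),\qquad (f_n-f_1)^2\le\tfrac{d-1}6D(f)\qquad(n\neq0). \tag{3}$$

We also use

$$c=\frac1{2\pi\sqrt3},\quad b=\frac1{6c},\quad p=cq=\frac{u_1}b,\quad N=\sum u^4,\quad \nu=\frac{cN}2,\quad s=\frac1N\sum u^6,\quad y=s-\mu .$$

Equation (2) gives $yN=D(u,u^3)>0$, and $D(u)\le N$ when $\mu>0$. By symmetry, $s\le\max u^2\le\sqrt{N/6}$. All decimal constants below come from elementary expressions.

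### A. Existence

We use a concentration-compactness argument [8]. Let $\mu>0$, $K=\mu-\Delta$ and $E(f)=\langle Kf,f\rangle^2/\sum f^4$. Let $N_0>0$ be the infimum of $E$ on the perfect lattice. Any nonzero $f\ge0$ in $\ell^2$ with $Kf\le f^3$ has $\sum f^4\ge E(f)\ge N_0$.

Nonnegative minimizers of $E$ on growing hexagons can be scaled to solve $Kf=f^3$ there. They are bounded in $\ell^2$ and have $\max f^2\ge\mu$. Centering them at a maximum and taking a pointwise limit gives a positive $w$ with $Kw=w^3$ and $\sum w^4=N_0$.

Put $w^{(j)}_n=w_{\omega^{-j}n+a}$ and $f=\sum_{j=0}^5w^{(j)}$. Let $a\to\infty$ through sites that minimize $w$ on their rotation orbits. The interaction $J=\sum_{j\ne l}\langle (w^{(j)})^3,w^{(l)}\rangle$ tends to zero. Its term $j=0$, $l=1$, $n=-a$ shows that $J\ge w_0^3w_{\omega a}\ge w_0^3f_0/6$. Therefore

$$E(f-f_0\mathbf 1_0)\le\frac{[6N_0+J+O(J^2)]^2}{6N_0+4J-O(J^4)}<6N_0 .$$

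Now minimize on growing hexagons among invariant functions that vanish at the core. If the maxima escaped to infinity, six separate limits would each carry $\sum f^4\ge N_0$, contradicting this bound. A subsequence therefore has a nonzero pointwise limit, which is a ring mode.

Nonexistence for $\mu\le0$ is shown after Eq. (16). Elsewhere we take $\mu>0$.

### B. Stability criterion

The real and imaginary parts of a perturbation obey $f'=L_-g$ and $g'=-L_+f$. Here $L_-=K-u^2$ and $L_+=K-3u^2$ act on $\ell^2(\Lambda\setminus\{0\})$. Equation (2) gives

$$\langle L_-(ug),ug\rangle=\sum_{{\rm bonds}\ nm}u_nu_m|\delta g|^2 .$$

Thus $L_-\ge0$, and zero is a simple isolated eigenvalue with eigenvector $u$.

We recall the standard criterion [9]. Suppose that $Q(f)=\langle L_+f,f\rangle$ is negative for some $f\perp u$. Then $L_-^{1/2}L_+L_-^{1/2}$, a compact perturbation of $L_-^2$, has a negative eigenvalue $-\lambda^2$. Hence $\lambda>0$ is an eigenvalue of the linearization.

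In that case the mode is also orbitally unstable. The vector field is smooth on $\ell^2$ and the essential spectrum is imaginary. The strong unstable manifold therefore contains, in the rotating frame, a nonstationary solution that tends to $u$ as $z\to-\infty$.

It remains to derive a contradiction from the hypothesis

$$Q(f)\ge0\quad\text{for all } f\perp u \text{ with } f_0=0. \tag{H}$$

We use two consequences of (H). Since $u$ is even, every bounded odd $g$, real or complex, satisfies

$$2\sum u^4|g|^2\le\sum_{{\rm bonds}\ nm}u_nu_m|\delta g|^2 . \tag{4}$$

Also, $Q$ cannot be negative definite on a plane, and $L_+u=-2u^3$. Removing from $f$ its $Q$-projection on $u$ gives

$$Q(f)\ge-2\langle f,u^3\rangle^2/N\qquad\text{whenever } f_0=0. \tag{5}$$

### C. Large amplitudes

Take $g=n/r$ in Eq. (4). Then $|\delta g|^2=[1-(\delta r)^2]/r_nr_m$. We use $2u_nu_m/r_nr_m\le u_n^2/r_n^2+u_m^2/r_m^2$ and $6=\Delta r^2=2r\Delta r+2\Gamma r$ to get

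$$2N\le\sum_{n\ne0}Wu^2,\qquad W=\Delta r/r. \tag{6}$$

Directly, $W=2\sqrt3-2$ at $r=1$ and $W<0.52$ at $r=\sqrt3$. For $x=r^{-2}\le1/4$, the binomial coefficients $a_j=\binom{1/2}j$ give

$$1+\frac W6=\sum_{j\equiv l\ ({\rm mod}\ 6)}a_ja_l\,n^{-j}\bar n^{-l}\le1+\frac x4+\frac{x^2}{48}+\frac{2|a_6|x^3}{(1-x)(1-x^3)},$$

with $|a_6|=21/1024$. Hence $W\le1.5r^{-2}(1+0.14r^{-2})$ for $r\ge2$, and $W\le1.56r^{-2}$ everywhere.

The classical lattice sum $\sum_{n\neq0}r^{-4}=\pi^2(1-2^{-2}+4^{-2}-5^{-2}+\cdots)$ is less than $7.712$. The Cauchy–Schwarz inequality in Eq. (6) gives $4N\le\sum W^2<17.03$. Applied only to the sites with $r>1$, it gives $2N\le8.785u_1^2+2.042\sqrt N$. Thus

$$\nu\le0.196,\qquad p^2/\nu\ge0.753\,(2-0.438/\sqrt\nu). \tag{7}$$

Next we bound $\mu$ and $y$ in terms of $\nu$. On the plane, the sharp Hausdorff–Young inequality [10] reads $\|f\|_3^3\le\frac34\|\hat f\|_{3/2}^3$, with Fourier kernel $\exp(-2\pi ik\cdot x)$. Following a known route, we apply Hölder's inequality with the weight $4\pi^2|k|^2+2\|\nabla f\|_2^2/\|f\|_2^2$ and obtain

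$$\|f\|_3^6\le\frac{243}{512\pi}\|\nabla f\|_2^2\,\|f\|_2^4 . \tag{8}$$

Let $f$ be the piecewise linear interpolant of $u^2$. Then

$$\|f\|_2^2\le\tfrac{\sqrt3}2N,\qquad \sqrt3\,\|\nabla f\|_2^2=D(u^2)\le\tfrac43yN .$$

On a triangle with vertex values $x_i\ge0$, the mean of the $x_i^3$ exceeds the mean of $f^3$ by at most $\frac2{15}\sum_{i<j}(x_i+x_j)(x_i-x_j)^2$. After expansion, this is Schur's cubic inequality. Summing over triangles,

$$sN-\tfrac2{\sqrt3}\|f\|_3^3\le\tfrac{16}{45}\,yN\max u^2\le0.68\sqrt\nu\,yN .$$

With $\theta=1-0.68\sqrt\nu$, Eq. (8) now yields

$$\theta y+\mu\le\sqrt{\frac{81\nu y}{32}},\qquad\text{and hence}\qquad y\le\frac{81\nu}{32\theta^2},\quad \mu\le\frac{81\nu}{128\theta}. \tag{9}$$

Equations (7) and (9) already contradict (H) for $\beta\ge6.18$. The rest of the proof deals with the modes near the band edge.

## III. Radial description

### A. A harmonic coordinate

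We need the potential kernel of the lattice. Its logarithmic asymptotics are well known [11], but we require explicit error bounds.

Let $\phi_0=0$ and $\phi=b+\ln r$ elsewhere. Since $\prod_e(n+e)=n^6-1$, we have $\Delta\phi=\mathbf 1_0/c+\varepsilon$, where

$$\varepsilon_0=0,\qquad \varepsilon=\ln6-b\quad(r=1),\qquad \varepsilon=\ln|1-n^{-6}|\quad(r>1).$$

Summation against a slowly varying cutoff shows that the total flux of $\phi$ is $2\pi\sqrt3=1/c$. Thus $\sum\varepsilon=0$. The sites with $d\le3$ contribute as follows.

| $r^2$ | 1 | 3 | 4 | 7 | 9 |
|---|---|---|---|---|---|
| $d$ | 1 | 2 | 2 | 3 | 3 |
| number of sites | 6 | 6 | 6 | 12 | 6 |
| sum of $\varepsilon$ | −0.13224 | 0.21821 | −0.09449 | 0.01462 | −0.00824 |

For $d\ge4$ we use $|\varepsilon|\le1/(r^6-1)$. The $6d$ sites at distance $d$ then have $\sum|\varepsilon|\le14.24d^{-5}$. These data also give $\|r^2\varepsilon\|_2\le0.33$.

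Let $\Omega_n(k)=\sum_e[1-\cos k\cdot(en)]$, so that $\Omega_1$ is the symbol of $-\Delta$. Since $\sqrt{\Omega_n}$ is subadditive in $n$, we have $0\le\Omega_n\le d^2\Omega_1$. Also $\hat\varepsilon=-\frac16\sum\varepsilon_n\Omega_n$. Therefore $\hat\zeta=\hat\varepsilon/\Omega_1$ defines an invariant solution of $-\Delta\zeta=\varepsilon$ with

$$\|\zeta\|_2\le\tfrac16\max\Big(\sum d^2\varepsilon_+,\sum d^2\varepsilon_-\Big)\le0.263 . \tag{10}$$

Here $\zeta_0=\zeta_1$, because $\varepsilon_0=0$. By symmetry, $|\zeta|\le0.108$ and any two values of $\zeta$ differ by at most $0.152$.

Summing the identity $\Gamma\zeta=\varepsilon\zeta+\frac12\Delta\zeta^2$ against cutoffs of $r^2$ gives

$$\sum r^2\Gamma\zeta=\sum r^2\varepsilon\zeta+3\|\zeta\|_2^2\le0.3 . \tag{11}$$

To estimate $D(\zeta)=\sum\varepsilon(\zeta-\zeta_1)$, let $x$ and $x'$ be the values of $\zeta-\zeta_1$ at $r^2=3$ and $r^2=4$. Since $12x^2+6x'^2+12(x-x')^2\le D(\zeta)$, these sites contribute at most $0.045\sqrt{D(\zeta)}$. By Eq. (3), the sites with $d=3$ and $d\ge4$ contribute at most $0.014\sqrt{D(\zeta)}$ and $0.021\sqrt{D(\zeta)}$. Thus $D(\zeta)\le0.0064$, and

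$$c\sum u^2\Gamma\zeta\le\frac\nu3\sum d\,\Gamma\zeta\le\frac{2\nu}{3\sqrt3}\sqrt{0.3D(\zeta)}\le0.13^2\,\nu . \tag{12}$$

Our radial coordinate is $h=\phi+\zeta-\zeta_0$. It satisfies $\Delta h=\mathbf 1_0/c$, $h_0=0$ and $h_1=b$. It tends to infinity, so it is positive away from the core.

Applying Eq. (11) on six outward paths gives $\zeta^2\le\frac{0.3}{4.5}\sum_{j\ge d}\frac1{j(j+1)}=\frac1{15d}$. With $b'=b-\zeta_0$, it follows that

$$|\exp(h-b')-r|\le0.01r+2 . \tag{13}$$

We also need the gradient bounds

$$\Gamma\phi\ge1.485/r^2\quad(r\ge1),\qquad \Gamma h\le2.1/(r-1)^2\quad(r>1). \tag{14}$$

The first is checked directly for $r^2=1,3,4$. For $r^2\ge7$, expanding $\phi_{n+e}-\phi_n={\rm Re}\ln(1+e/n)$ gives

$$\sum_e(\phi_{n+e}-\phi_n)\,{\rm Re}\frac en\ge\frac3{r^2}\Big[1-\frac{r^{-4}}{5(1-r^{-2})}\Big].$$

The Cauchy–Schwarz inequality then applies, with $\sum_e[{\rm Re}(e/n)]^2=3/r^2$. For the second bound, the same expansion gives $\Gamma\phi\le1.5/(r-1)^2$, and Eq. (11) gives $\Gamma\zeta\le0.05/r^2$.

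### B. Averages over level curves

Interpolate $h$ and $u$ linearly on each triangle. For a level $t>0$ that is not a lattice value of $h$, orient the bonds crossing it so that $\delta h>0$. Their weights $c\,\delta h$ sum to one. Let $\bar u(t)$ and $\sigma^2(t)$ be the weighted mean and variance of $u$ at the crossing points.

For a bond $nm$, put $C=(u_n^2+u_nu_m+u_m^2)/3$, the mean of $u^2$ along the bond. Let $I(\ell)$ be the sum of $cC(\delta h)^2$ over the bonds with $h\le\ell$ at both ends. Integrating bond by bond,

$$I(\ell)\le\int_0^\ell(\bar u^2+\sigma^2)\,dt. \tag{15}$$

Green's identity on $\{h<t\}$ gives the exact formula

$$\bar u(t)=c\sum(t-h)_+\Delta u=pt+c\sum(t-h)_+(\mu u-u^3). \tag{16}$$

If $\mu\le0$, then $\bar u$ is concave and positive, hence nondecreasing. This contradicts $u\to0$ and proves the nonexistence statement.

For $\mu>0$, define

$$\kappa(t)=\frac{2\mu^{3/2}}{3\sqrt3}\,c\sum(t-h)_+ .$$

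This function is convex and increasing, and $\kappa(0)=0$. Since $\mu u-u^3\le2\mu^{3/2}/3\sqrt3$,

$$\bar u-\kappa\ \text{ is concave},\qquad \bar u(t)\le pt+\kappa(t). \tag{17}$$

Green's identity applied to $r^2$ bounds $6c\sum(t-h)_+$ by the largest value of $r^2$ on a crossing bond.

Sixfold symmetry makes the variance small:

$$\int_0^\infty\sigma^2dt\le0.2\,\nu . \tag{18}$$

To prove this, note that $\{h<t\}$ and its complement are connected, by the maximum principle. The level set is therefore one closed polygon made of six congruent arcs. Let $o_T$ be the absolute change of $u$ along its segment in the triangle $T$. The oscillation of $u$ on the polygon is at most $\sum o_T/12$.

Let $j_T$ be the average of $\delta h$ over the two crossing bonds of $T$, so that $\sum j_T=1/c$. Then

$$\sigma^2\le\frac1{576}\Big(\sum o_T\Big)^2\le\frac1{576c}\sum\frac{o_T^2}{j_T}.$$

Suppose that the middle value of $h$ on $T$ divides its range in the ratio $\alpha:(1-\alpha)$, and put $x=\alpha(1-\alpha)$. The segment has length $\sqrt{1-x}$ at that value and shrinks linearly to zero on either side. Hence

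$$\int\frac{o_T^2}{j_T}\,dt\le\frac{2(1-x)(1+2x)}{3(2+x)}|\nabla u|_T^2\le0.35\,|\nabla u|_T^2 .$$

Since $\sum_T|\nabla u|_T^2=\frac43D(u)\le\frac43N$, Eq. (18) follows.

### C. Intensity near the core

For $\tau=1$ and $\tau=5$, set

$$R_\tau=\tfrac12+\tau/\sqrt\nu,\qquad \ell_\tau=\max_{r\le R_\tau+1}h\le1.966+\ln(R_\tau+1).$$

Averaging the subharmonic function $r^{-4}$ over disks of radius $1/2$ gives $\sum_{r>R}r^{-4}\le4/(R-\frac12)^2$. Consequently

$$1.5c\sum_{r>R_\tau}\frac{u^2}{r^2}\le\frac{1.2861\,\nu}\tau\Big(\frac1N\sum_{r>R_\tau}u^4\Big)^{1/2}. \tag{19}$$

By Eq. (6), the sum $S=1.5c\sum_{0<r\le R_\tau}u^2/r^2$ is therefore at least $(4/1.04-1.287/\tau)\nu$.

We convert $S$ into a bond sum using Eq. (14) and the identity $(u_n^2+u_m^2)/2=C+(\delta u)^2/6$. On the six bonds to the core we keep only $C$. This suffices because the total weight of $u_1^2$ at each site with $r=1$ is still

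$$b^2/3+(\ln\sqrt3)^2+(\ln2)^2/2>1.5 .$$

All other bonds have $|\delta\phi|\le\ln2$, so their $(\delta u)^2$ terms total at most $0.161\nu$. Minkowski's inequality and Eq. (12) give

$$0.99\,S\le\big(\sqrt{I(\ell_\tau)}+0.13\sqrt\nu\big)^2+0.161\nu ,$$

and thus

$$I(\ell_1)\ge1.98\nu,\qquad I(\ell_5)\ge2.92\nu . \tag{20}$$

Since $\exp(0.152)<1.165$, the bonds crossing levels below $\ell_1$ lie in $r\le1.165(R_1+1)+1$. Together with Eq. (9), this gives

$$\kappa(\ell_1)\le0.14\sqrt\nu\quad(\nu\le0.055),\qquad \kappa(\ell_1)\le0.045\sqrt\nu\quad(\nu\le10^{-7}). \tag{21}$$

Equations (15), (18) and (20) give $\int_0^{\ell_1}\bar u^2dt\ge1.78\nu$. On the same interval, $\bar u\le[p+\kappa(\ell_1)/\ell_1]t$. Therefore

$$\frac p{\sqrt\nu}\ge\frac{\sqrt{5.34/\ell_1}-0.14}{\ell_1}\qquad(\nu\le0.055). \tag{22}$$

## IV. Drift instability

### A. Corrected translations

Let $F(t)=t$ for $t\le\ell_5$. Let $F'$ decrease linearly to zero on $[\ell_5,\ell_5+\frac23]$ and vanish afterwards. The function $\Psi=c[F(\infty)-F(h)]$ has finite support, and

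$$-\Delta\Psi=\mathbf 1_0-\chi,\qquad \chi_0=0,\qquad\sum\chi=1 .$$

Since $h$ is harmonic away from the core, Taylor's formula gives $0\le\chi\le1.5c\,\Gamma h$. Moreover, $\chi$ vanishes for $r\le R_5$. We use $\|\chi\|_2^2\le\max\chi$, Eq. (14) and $s\le0.843$ for $\chi$, and the Cauchy–Schwarz inequality on each bond for $\Psi$. This gives

$$(1+s/6)\|\chi\|_2^2\le0.16\,c\nu,\qquad D(\Psi)\le c\int_0^\infty F'^2dt=c\,(\ell_5+\tfrac29). \tag{23}$$

Put $v=u+q\Psi$, and take the six perturbations $f^e_n=v_{n+e}-v_n$. They vanish at the core, since $f^e_0=u_1-qcb=0$. Using $u_n^2+u_m^2\ge2C$ and $3C\,\delta u=\delta(u^3)$, we find

$$\tfrac12\sum_eQ(f^e)\le D(v,Kv)-D(u,u^3)-2qD(\Psi,u^3)-3q^2\sum C(\delta\Psi)^2 .$$

Here $Kv=u^3+q(\mu\Psi-\chi)$. The terms without $q$ cancel. So do those linear in $q$, because

$$-D(\Psi,u^3)+\mu D(u,\Psi)-D(u,\chi)=\langle\chi,u^3\rangle-\mu\langle\chi,u\rangle-\langle\chi,u^3-\mu u\rangle=0 .$$

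Since $-D(\Psi,\chi)=\|\chi\|_2^2$, we are left with

$$\tfrac12\sum_eQ(f^e)\le q^2\big[\mu D(\Psi)+\|\chi\|_2^2-3cI(\ell_5)\big].$$

For a lower bound, symmetry gives $6\langle f^e,u^3\rangle=\langle\Delta v,u^3\rangle=q\langle\chi,u^3\rangle-yN$. The last two terms have opposite signs, so Eq. (5) implies

$$\tfrac12\sum_eQ(f^e)\ge-\tfrac16\big(y^2N+q^2s\|\chi\|_2^2\big).$$

Combining the two bounds with Eq. (23), we see that (H) requires

$$\frac{p^2}\nu\,X\le\frac{y^2}{3\nu},\qquad X=\frac{3I(\ell_5)-\mu(\ell_5+2/9)}\nu-0.16 . \tag{24}$$

The left side measures the repulsion by the core, and the right side bounds the pinning by the lattice. We now show that Eq. (24) always fails.

Put $\xi=\ln(1/\sqrt\nu)$. The bound on $\ell_5$, Eq. (9) and $y^2\le N/6$ give

$$\ell_5+\tfrac29\le\xi+3.8+0.3\sqrt\nu,\qquad \frac{y^2}{3\nu}\le\min\Big(1.21,\ \frac{2.136\,\nu}{\theta^4}\Big). \tag{25}$$

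### B. Modes with $\nu\ge10^{-7}$

Equations (9), (20) and (25) give

$$X\ge8.6-\frac{81}{128}\,\frac{\xi+3.8+0.3\sqrt\nu}{1-0.68\sqrt\nu}.$$

As a function of $\sqrt\nu$, the last fraction has a convex numerator and a positive affine denominator. Its maximum on an interval is therefore attained at an endpoint.

For $p^2/\nu$ we use Eq. (7) when $\nu\ge0.055$ and Eq. (22) otherwise. These lower bounds increase with $\nu$, and the upper bound on $y^2/3\nu$ is nondecreasing. Evaluation at the endpoints gives the following table.

| range of $\nu$ | $p^2/\nu\ge$ | $X\ge$ | $y^2/3\nu\le$ |
|---|---|---|---|
| $[0.075,\,0.196]$ | 0.3 | 4.2 | 1.21 |
| $[0.055,\,0.075]$ | 0.099 | 4.2 | 0.37 |
| $[0.02,\,0.055]$ | 0.058 | 4.2 | 0.236 |
| $[10^{-3},\,0.02]$ | 0.024 | 3.9 | 0.065 |
| $[10^{-7},\,10^{-3}]$ | 0.0034 | 1.09 | 0.0024 |

Every row contradicts Eq. (24).

### C. Modes with $\nu\le10^{-7}$

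Here $\mu\ell_5/\nu$ can grow like $\xi$, so we must show that $3I(\ell_5)/\nu$ grows faster. We have $\xi\ge8.05$, $\mu\le0.633\nu$ and $\xi+1.66\le\ell_1\le\xi+2$. Equation (9) implies $s^2\le2.533\nu(s-\mu)$. We distinguish two cases.

- (a) If $\mu\le\nu/2$, we use $s\le2.533\nu$ and put $\alpha=0.75$.
- (b) If $\mu>\nu/2$, then $s\le1.85\nu$, and we put $\alpha=0.9$.

We claim that $A=\max_{[0,\ell_1]}\bar u$ satisfies

$$A^2>\alpha\nu. \tag{26}$$

Suppose not. We first bound the power $P(R)=\sum_{r\le R}u^2$ for $0\le R\le R_1$. By Eq. (13), both ends of a bond crossing level $t$ satisfy

$$r^2\le1.031\exp[2(t-b')]+928 .$$

On the bonds that touch the disk $r\le R$, the same equation gives $\exp[2(t-b')]\le1.031R^2+916$. Also $r|\delta h|\le2.2$ at either end of any bond, by Eq. (11) and the form of $\phi$.

We integrate bond by bond as in Eq. (15), now with the weight $r^2$. The $(\delta u)^2/6$ terms total at most $2\nu$. With Eq. (18), the result is

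$$c\sum_{r\le R}r^2u^2\Gamma h\le1.063\Big(\frac\alpha2+0.2\Big)\nu R^2+\big[\alpha(928\ell_1+473)+377\big]\nu .$$

The last term is less than $0.0011$. By Eq. (11), $c\sum r^2u^2\Gamma\zeta\le0.3c\sqrt{N/6}<1.7\times10^{-5}$. Using Eq. (14) and $\Gamma\phi\le1.01\Gamma h+101\Gamma\zeta$, we obtain

$$1.5c\,P(R)\le B\nu R^2+0.003, \tag{27}$$

with $B=0.625$ in case (a) and $B=0.706$ in case (b).

Now take $g=n/\max(r,\rho)$ in Eq. (4), with $\rho=R_1-1$, and put $\eta=\sum u^4|g|^2/N$. On bonds that touch $r\le\rho$ we use $|\delta g|\le1/\rho$. The other bonds are treated as in Eq. (6). This gives

$$2\eta N\le\frac3{\rho^2}P(R_1)+\sum_{r>R_1}Wu^2 .$$

We insert Eqs. (19) and (27), together with $\nu\rho^2\ge0.9996$ and $\nu R_1^2\le1.0004$, and find

$$4\eta-1.287\sqrt\eta\le1.26\ \text{ in case (a)},\qquad 4\eta-1.287\sqrt\eta\le1.42\ \text{ in case (b)}. \tag{28}$$

On the other hand, the Cauchy–Schwarz inequality and Eq. (27) give

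$$(1-\eta)^2\le\frac sN\sum u^2(1-|g|^2)^2=\frac sN\int_0^12(1-x)P(\rho\sqrt x)\,dx\le\frac s{3\nu}\Big(\frac B3+0.003\Big).$$

Thus $\eta\ge0.577$ in case (a) and $\eta\ge0.616$ in case (b). The left sides in Eq. (28) then exceed $1.32$ and $1.45$, respectively. This contradiction proves Eq. (26).

Let $\bar u(t_*)=A$ and $\kappa_1=\kappa(\ell_1)$. By Eq. (17), $\bar u\ge(A-\kappa_1)t/t_*$ on $[0,t_*]$. On $[t_*,\ell_1]$, $\bar u$ lies above the straight line from $A$ to $-\kappa_1$. All bonds crossing these levels are counted in $I(\ell_5)$. Since $A^3/(A+\kappa_1)\ge(A-\kappa_1)^2$,

$$3I(\ell_5)\ge3\int_0^{\ell_1}\bar u^2dt\ge(A-\kappa_1)^2\ell_1 .$$

Equations (21), (25) and (26) now give

$$\begin{aligned}X&\ge0.674(\xi+1.66)-0.5(\xi+3.81)-0.16&&\text{in case (a)},\\ X&\ge0.816(\xi+1.66)-0.633(\xi+3.81)-0.16&&\text{in case (b)}.\end{aligned}$$

In both cases $X\ge0.25$. Equation (17) also gives $p\ge(A-\kappa_1)/\ell_1$. The left side of Eq. (24) is therefore at least $0.16/(\xi+2)^2$, while its right side is at most $2.2\exp(-2\xi)$. This is impossible for $\xi\ge8.05$.

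Hypothesis (H) thus fails for every ring mode, and the theorem is proved. ∎

## V. Conclusions

In the infinite hexagonal array with a missing guide, unstaggered ring modes exist throughout the semi-infinite gap, and all of them are exponentially unstable. No branch has a stability window, however narrow or close to the band edge. The vacancy is essential, since the site-centered mode of the perfect array is positive, sixfold symmetric, and stable at high power [6].

The statement needs a qualification for finite arrays. The arguments of Sections II B and II C apply to any finite connected sixfold-symmetric array, and prove instability for $\beta\ge6.18V$ regardless of its size. At sufficiently low power, however, the branch that emerges from the linear ground state of a finite array is stable. There $L_-$ has a gap on $u^\perp$, and the small term $-2u^2$ cannot close it.

We have not determined the final state of the instability, which the simulations of Ref. [1] identify as a single-site surface mode. The vortex modes and the continuous model of that work also lie outside the theorem.

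## References

[1] F. H. Bennet and M. I. Molina, *Nonlinear light localization around the core of a 'holey' fiber*, arXiv:1103.3162.

[2] D. E. Pelinovsky, P. G. Kevrekidis, and D. J. Frantzeskakis, Physica D **212**, 1 (2005); **212**, 20 (2005).

[3] K. J. H. Law, P. G. Kevrekidis, V. Koukouloyannis, I. Kourakis, D. J. Frantzeskakis, and A. R. Bishop, Phys. Rev. E **78**, 066610 (2008).

[4] Y. Sivan, G. Fibich, B. Ilan, and M. I. Weinstein, Phys. Rev. E **78**, 046602 (2008).

[5] S. Le Coz, R. Fukuizumi, G. Fibich, B. Ksherim, and Y. Sivan, Physica D **237**, 1103 (2008).

[6] P. G. Kevrekidis and S. Yang, arXiv:2612.18816.

[7] A. Aftalion and F. Pacella, C. R. Math. Acad. Sci. Paris **339**, 339 (2004).

[8] P.-L. Lions, Ann. Inst. H. Poincaré Anal. Non Linéaire **1**, 109 (1984).

[9] M. Grillakis, Commun. Pure Appl. Math. **41**, 747 (1988); C. K. R. T. Jones, J. Differential Equations **71**, 34 (1988).

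[10] W. Beckner, Ann. of Math. **102**, 159 (1975).

[11] R. W. Kenyon and D. B. Wilson, arXiv:1107.3377; G. Kozma and E. Schreiber, arXiv:math/0212156.
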